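\documentclass[a4paper,leqno,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{The}{Theorem}[section]
\newtheorem{Prop}[The]{Proposition}
\newtheorem{Lem}[The]{Lemma}
\newtheorem{Def}[The]{Definition}
\theoremstyle{definition}
\newtheorem{Rem}[The]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Pn}{\mathbb{P}^{n}(\C)}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\ii}{\sqrt{-1}\,}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\Aut}{\operatorname{Aut}}

\begin{document}

\title{LVMB manifolds and affine interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Battisti's theorem describing LVMB data by subfans of the fan of $\Pn$ which project bijectively onto a quotient of $\R^n$. Both sides of this correspondence say that every real function on a finite set of points has exactly one affine minorant of a prescribed kind, and this follows from a single comparison lemma for affine functions. Neither group actions nor Gale transforms are needed. We then recover the two applications of the theorem: LVM data correspond to polytopal fans, and being an LVM datum depends only on the complex manifold.
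\end{abstract}

\maketitle
\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

L\'opez de Medrano and Verjovsky \cite{LV}, and then Meersseman \cite{Me}, built compact complex manifolds as quotients of open subsets of $\Pn$ by diagonal actions of $\C^m$. These are the LVM manifolds. Bosio \cite{Bo} enlarged this class to that of LVMB manifolds. His input, an LVMB datum, is a family $\cL$ of $n+1$ linear forms on $\C^m$ together with a collection $\cE$ of $(2m+1)$-element subsets of $\{0,\dots,n\}$. It is subject to a convexity condition (imbrication) and to an exchange condition (the SEP), both recalled below.

Our main goal is a simple proof of the following theorem of Battisti \cite[theorem 2.2]{Ba}.

\medskip
\noindent\textbf{Theorem~\ref{main}.} \emph{Consider the pairs $(E,\Delta)$ formed by a linear subspace $E\subset\R^n$ of dimension $2m$ and a subfan $\Delta$ of the fan of $\Pn$ such that, for the quotient map $\pi:\R^n\to\R^n/E$,
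\begin{itemize}
\item[$a)$] the restriction of $\pi$ to $|\Delta|$ is injective,
\item[$b)$] $\pi(\Delta)$ is a complete fan.
\end{itemize}
i) The pair attached to an LVMB datum is of this kind.\\
ii) Every pair of this kind is attached to an LVMB datum.}
\medskip

The proof in \cite{Ba} constructs a manifold with corners for an arbitrary real fan, studies its compactness and the properness of actions on it, and appeals to Bosio's criteria for properness and cocompactness. The most elementary proofs known to us use Gale duality instead. Battaglia and Zaffran \cite[proposition 2.1]{BZ} derive Bosio's conditions from a complete simplicial fan, and Tambour \cite{Ta} proves an equivalence in terms of starshaped spheres. Panov \cite[sections 3, 4, 6 and 13]{Pa} gives a full account. He sets up Gale dual vector configurations, recalls the separation lemma for cones meeting along a face, shows that cones form a fan exactly when the Gale dual cones overlap, proves a completeness criterion for fans, and passes from vector configurations back to point configurations.

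Here we stay among the points of $\cL$. Assign a real height to each of them, and call \emph{floor} an affine function which nowhere exceeds these heights and interpolates them on some member of $\cE$. By their very definition, floors are the points of $|\Delta|$ in a fibre of $\pi$. So the theorem amounts to saying that imbrication is the uniqueness of floors and that, given uniqueness, the SEP is their existence. One comparison lemma yields both facts. The dual configuration, the separation lemma for faces and the duality criterion for fans all disappear, and the only theorem used is that disjoint open convex sets are separated by a hyperplane.

Two ingredients are classical. Heights and their affine minorants come from the theory of regular triangulations \cite{DRS}. In that theory, the ``virtual chambers'' of De Loera, Ho\c{s}ten, Santos and Sturmfels \cite{DHSS} have exactly one member in each regular triangulation (see also \cite[section 6]{Hu}), which is the closest earlier form of our reformulation. Secondly, we avoid a set of codimension two in the proof of existence, as one usually does to show that simplices glued along their facets cover a convex region.

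For completeness, we also prove the two results which Battisti deduces from his theorem \cite[theorems 3.10 and 4.2]{Ba}. The second answers a question of Cupit-Foutou and Zaffran \cite{CZ}. These proofs shorten known arguments, which are credited where they are used.

\medskip
\noindent\textbf{Theorem~\ref{poly}.} \emph{An LVMB datum is an LVM datum exactly when its fan $\pi(\Delta)$ is polytopal.}

\medskip
\noindent\textbf{Theorem~\ref{bihol}.} \emph{Two LVMB data with biholomorphic manifolds have the same $n$, the same $m$ and linearly isomorphic fans $\pi(\Delta)$. In particular, if one of them is an LVM datum, so is the other.}
\medskip

The first part of the article deals with floors, and the second deduces theorem~\ref{main}. The third and fourth parts, on which that proof does not depend, contain theorems~\ref{poly} and~\ref{bihol}.

\section{The floor of a height function}

\subsection{Definitions}
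Fix positive integers $m,n$ with $2m\leqslant n$ and put $I=\{0,\dots,n\}$. Let $\cL=(\ell_i)_{i\in I}$ be a family of points of $V=(\C^m)^*$, which we regard as a real affine space of dimension $2m$. A subset $P\subset I$ is a \textbf{basis} if $\cL_P=(\ell_i)_{i\in P}$ is an affine basis of $V$. We then write $C_P$ for the interior of the simplex $\conv\cL_P$. Throughout, $\cE$ is a non-empty set of bases. Bosio's two conditions are:
\begin{itemize}
\item[-] \textbf{imbrication}: $C_P\cap C_Q\neq\emptyset$ for all $P,Q\in\cE$;
\item[-] the \textbf{SEP} (substitute existence principle): given $P\in\cE$ and $i\in I\setminus P$, one has $(P\setminus\{j\})\cup\{i\}\in\cE$ for some $j\in P$.
\end{itemize}

An element $x\in\R^I$ is a \textbf{height function}. Inequalities between height functions are meant coordinatewise, and $(\delta_i)_{i\in I}$ is the canonical basis of $\R^I$. We identify an affine function $f:V\to\R$ with the height function $f_i=f(\ell_i)$, which determines it. The affine functions thus form a subspace $A\subset\R^I$ of dimension $2m+1$. For a basis $P$, let $x^P\in A$ be the affine function equal to $x$ on $P$. It depends linearly on $x$.

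\begin{Def}
A \textbf{floor} of $x\in\R^I$ is an affine function $f\leqslant x$ which equals $x$ on some $P\in\cE$. Equivalently, it is one of the functions $x^P$, $P\in\cE$, satisfying $x^P\leqslant x$.
\end{Def}

\subsection{Uniqueness and existence}

\begin{Lem}[Comparison]\label{comp}
Two bases $P,Q$ satisfy $C_P\cap C_Q\neq\emptyset$ if and only if every affine function which is $\geqslant0$ on $P$ and $\leqslant0$ on $Q$ is zero.
\end{Lem}

\begin{proof}
A non-zero affine function with these signs is positive on $C_P$ and negative on $C_Q$, so these sets are disjoint. Conversely, if the open convex sets $C_P$ and $C_Q$ are disjoint, an equation of a separating hyperplane is such a function.
\end{proof}

\begin{Prop}[Uniqueness]\label{uniq}
Imbrication holds if and only if every height function has at most one floor.
\end{Prop}

\begin{proof}
Let $P,Q\in\cE$. If $x^P$ and $x^Q$ are floors of $x$, then $x^P-x^Q$ is $\geqslant0$ on $P$ and $\leqslant0$ on $Q$. Conversely, if $f\in A$ has these signs, then $f$ and $0$ are both floors of $\max(f,0)$. Now apply lemma~\ref{comp}.
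\end{proof}

\begin{Prop}[Existence]\label{exist}
Assume imbrication. Then the SEP holds if and only if every height function has a floor.
\end{Prop}

\begin{proof}
Assume the SEP. For a fixed $P$, the linear forms $x\mapsto x_i-x^P_i$, $i\notin P$, are independent. Hence the closed set
\[
G=\bigcup_{P\in\cE}\{x\in\R^I \mid x^P\leqslant x\}
\]
of height functions having a floor has non-empty interior. For the same reason, the set $W$ of those $x$ which agree with some $x^P$, $P\in\cE$, at two indices outside $P$ is a finite union of subspaces of codimension two. So $\R^I\setminus W$ is connected and dense, and to obtain $G=\R^I$ it suffices to show that every $x\in G\setminus W$ is interior to $G$.

Let $x^P$ be the floor of $x$. If $x^P<x$ at every index outside $P$, this persists near $x$ and we are done. Otherwise equality holds at exactly one $i\notin P$. Take $Q=(P\setminus\{j\})\cup\{i\}\in\cE$. Since $x^Q=x^P$, for $y$ near $x$ both $y^P$ and $y^Q$ are less than $y$ outside $P\cup Q$. If neither were a floor of $y$, we would therefore have
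\[
y^P_i>y_i=y^Q_i \qquad\text{and}\qquad y^Q_j>y_j=y^P_j .
\]
As $y^Q-y^P$ vanishes on $P\cap Q$, it would be non-zero, $\geqslant0$ on $P$ and $\leqslant0$ on $Q$, contrary to lemma~\ref{comp}. Thus $y\in G$.

Conversely, assume that floors always exist, and let $P\in\cE$ and $i\notin P$. Let $x$ be $0$ on $P\cup\{i\}$ and $1$ elsewhere. As $\cE$ is finite, there is a $Q\in\cE$ such that $(x-t\delta_i)^Q\leqslant x-t\delta_i$ for arbitrarily small $t>0$. We have $Q\neq P$, because $(x-t\delta_i)^P=0$ violates this inequality at $i$. Letting $t\to0$ shows that $x^Q$ is a floor of $x$. So is $x^P=0$, whence $x^Q=0$ by proposition~\ref{uniq}. This means $Q\subset P\cup\{i\}$, which is the SEP.
\end{proof}

\section{LVMB data as fans}

\subsection{The pair attached to a datum}
The pair $(\cL,\cE)$ is an \textbf{LVMB datum} if it satisfies imbrication and the SEP. As in \cite{Bo}, only the members of $\cE$ are required to be bases. The stronger convention of \cite{Ba} is treated in remark~\ref{general}.

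Identify $\R^n$ with the quotient of $\R^I$ by the constants, through
\[
x\longmapsto[x]=(x_1-x_0,\dots,x_n-x_0),
\]
and put $e_i=[\delta_i]$. Then $(e_1,\dots,e_n)$ is the canonical basis and $e_0=-(e_1+\dots+e_n)$. The fan of $\Pn$ consists of the simplicial cones
\[
\sigma_S=\sum_{i\notin S}\R_{\geqslant0}\,e_i=\{[y] \mid y\geqslant0,\ y=0\text{ on }S\},\qquad \emptyset\neq S\subset I,
\]
and $\dim\sigma_S=n+1-\#S$. Each vector of $\R^n$ has exactly one representative $y$ with $\min y=0$. It lies in the relative interior of $\sigma_S$ precisely when $S$ is the zero set of $y$.

To any $(\cL,\cE)$ we \textbf{attach} the pair
\[
E=\{[f]\mid f\in A\},\qquad \Delta=\{\sigma_S\mid S\text{ contains a member of }\cE\}.
\]
This is the pair used in \cite{Ba}. Indeed $E$ is the $2m$-dimensional space of the vectors $\big(\Re(\ell_i-\ell_0)(Z)\big)_{1\leqslant i\leqslant n}$ with $Z\in\C^m$, and $\Delta$ consists of the cones $\sigma_P$, $P\in\cE$, and their faces. We write $|\Delta|$ for the union of the cones of a fan $\Delta$.

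\subsection{The correspondence}

\begin{The}\label{main}
Consider the pairs $(E,\Delta)$ formed by a linear subspace $E\subset\R^n$ of dimension $2m$ and a subfan $\Delta$ of the fan of $\Pn$ such that, for the quotient map $\pi:\R^n\to\R^n/E$,
\begin{itemize}
\item[$a)$] the restriction of $\pi$ to $|\Delta|$ is injective,
\item[$b)$] $\pi(\Delta)$ is a complete fan.
\end{itemize}
i) The pair attached to an LVMB datum is of this kind.\\
ii) Every pair of this kind is attached to an LVMB datum.
\end{The}

\subsubsection{Preliminary remarks}
Under $a)$, the map $\pi$ is injective on the linear span $\sigma-\sigma$ of each $\sigma\in\Delta$, and $\pi(\sigma)\cap\pi(\tau)=\pi(\sigma\cap\tau)$ for $\sigma,\tau\in\Delta$. So $\pi(\Delta)$ is automatically a fan, and $b)$ says only that $\pi(|\Delta|)=\R^n/E$.

\begin{Lem}\label{dict}
Let $(E,\Delta)$ be attached to $(\cL,\cE)$ and let $x\in\R^I$. Then $f\mapsto[x-f]$ is a bijection from the floors of $x$ to the points of $|\Delta|$ lying over $\pi[x]$.
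\end{Lem}

\begin{proof}
The points of $|\Delta|$ are uniquely written $[y]$ with $y\geqslant0$ and $y=0$ on some $P\in\cE$. Such a point lies over $\pi[x]$ if and only if $x-y\in A$. Together, these conditions state that $x-y$ is a floor of $x$.
\end{proof}

\subsubsection{From a datum to a fan}
For an LVMB datum, every height function has exactly one floor, by propositions~\ref{uniq} and~\ref{exist}. By lemma~\ref{dict}, $\pi$ maps $|\Delta|$ bijectively onto $\R^n/E$. This proves $i)$.

\subsubsection{From a fan to a datum}
Let $(E,\Delta)$ satisfy $a)$ and $b)$. Choose a basis $(1,f^1,\dots,f^{2m})$ of the preimage of $E$ in $\R^I$, and set
\[
\ell_i(Z)=\sum_{k=1}^m\big(f^k_i+\ii f^{m+k}_i\big)Z_k,\qquad
\cE=\{P\mid \sigma_P\in\Delta,\ \#P=2m+1\}.
\]
Evaluation at the points $\ell_i$ maps the affine functions on $V$ isomorphically onto that preimage.

Let $\sigma_S\in\Delta$. If an affine function $f$ vanishes on $S$, then $[f]$ lies in $E$ and in the span of $\sigma_S$. So $[f]=0$ by $a)$, and $f=0$ because $S\neq\emptyset$. Hence $\cL_S$ affinely spans $V$. It follows that the members of $\cE$ are bases, and that all the cones of $\Delta$ other than the $\sigma_P$, $P\in\cE$, have dimension less than $n-2m$.

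The images of these other cones are nowhere dense in $\R^n/E$. By $b)$, the closed cones $\pi(\sigma_P)$, $P\in\cE$, therefore cover $\R^n/E$. So $\cE\neq\emptyset$, and by $a)$ the cones $\sigma_P$ cover $|\Delta|$. A subfan is determined by its support, so $(E,\Delta)$ is the pair attached to $(\cL,\cE)$. By lemma~\ref{dict}, every height function has exactly one floor. Proposition~\ref{uniq} now gives imbrication, and proposition~\ref{exist} gives the SEP. This proves $ii)$. \qed

\begin{Rem}\label{general}
In \cite{Ba}, \emph{every} $(2m+1)$-element subset of $I$ is assumed to be a basis. Part $i)$ applies in particular to such data. To get such a datum in part $ii)$, move the points $\ell_i$ slightly into general position. Being a basis and imbrication are open conditions, and the SEP does not involve $\cL$. So the result is an LVMB datum in the narrower sense, with the same $\Delta$ and with a subspace arbitrarily close to $E$.

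The subspace $E$ determines $A$, hence $\cL$ up to a real affine automorphism of $V$. Thus no perturbation is needed if $E$ comes from some family in general position. Otherwise it cannot be avoided, as for $\cL=(0,1,\sqrt{-1},\sqrt{-1})$ and $\cE=\{\{0,1,2\},\{0,1,3\}\}$.
\end{Rem}

\section{Recognizing LVM data}

Let $(\cL,\cE)$ be an LVMB datum with attached pair $(E,\Delta)$. Remove from $V$ the convex hulls of all the $2m$-element subfamilies of $\cL$, and call $\cO$ the remaining dense open set. The datum is an \textbf{LVM datum} if, for some bounded component $O$ of $\cO$, the set $\cE$ consists of all the $(2m+1)$-element subsets $Q\subset I$ with $O\subset\conv\cL_Q$. We first check the usual restatement of this definition.

\begin{Lem}\label{common}
The datum is an LVM datum if and only if $\bigcap_{P\in\cE}C_P\neq\emptyset$.
\end{Lem}

\begin{proof}
For an LVM datum, the open set $O$ lies in every $C_P$. Conversely, pick $c\in\cO\cap\bigcap_P C_P$ and let $O$ be its component in $\cO$. If $\#Q=2m+1$, the boundary of $\conv\cL_Q$ misses $\cO$ (by Carath\'eodory's theorem when $Q$ is not a basis). So $O\subset\conv\cL_Q$ if and only if $c\in\conv\cL_Q$. This holds for all $Q\in\cE$, and in particular $O$ is bounded.

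Now let $c\in\conv\cL_Q$. Let $x$ be $0$ on $Q$ and $1$ elsewhere, with floor $f=x^P$. Then $f\leqslant0$ on $Q$, so $f(c)\leqslant0$. As $f\geqslant0$ on $P$ and $c\in C_P$, we get $f=0$. Hence $x$ vanishes on $P$, and $Q=P\in\cE$.
\end{proof}

A fan is \textbf{polytopal} if it consists of the cones over the proper faces of a polytope having $0$ in its interior.

\begin{The}\label{poly}
An LVMB datum is an LVM datum exactly when its fan $\pi(\Delta)$ is polytopal.
\end{The}

The computation below is the one behind Shephard's criterion \cite{Sh} and its Gale dual form in \cite{Pa}. Performing it directly avoids the case distinction made in \cite{Ba} on the indices common to all members of $\cE$.

\begin{proof}
If $n=2m$, then $\cE=\{I\}$, $\R^n/E=0$, and both properties hold trivially. Assume $n>2m$ and put $v_i=\pi(e_i)$. As $\R^n/E=\R^I/A$, the families $(u(v_i))_{i\in I}$, for $u$ a linear form on $\R^n/E$, are exactly the affine relations of $\cL$, that is, the $a\in\R^I$ with $\sum a_i=0$ and $\sum a_i\ell_i=0$. We show that both properties are equivalent to the existence of numbers $b_i>0$ and linear forms $u_P$, $P\in\cE$, such that
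\begin{equation}\label{star}
u_P(v_i)=b_i\ \text{ for } i\notin P,\qquad u_P(v_i)<b_i\ \text{ for } i\in P.
\end{equation}

Assume \eqref{star}. The weights $b_i-u_P(v_i)$ are positive on $P$ and zero elsewhere. Placed at the points $\ell_i$, they have the same barycentre as the weights $b_i$. This barycentre thus lies in every $C_P$, and the datum is LVM by lemma~\ref{common}. Conversely, let $c$ lie in every $C_P$, and let $\lambda(P)\in\R^I$ be its barycentric coordinates in $\cL_P$, extended by zero. Let $b$ be the average of the $\lambda(P)$, $P\in\cE$. By the SEP each index belongs to some $P$, so all $b_i$ are positive. The affine relations $b-\lambda(P)$ define forms $u_P$ satisfying \eqref{star}.

Assume \eqref{star} again. The $v_i$ span $\R^n/E$ and sum to zero, so $0$ is interior to $K=\conv(v_i/b_i)_{i\in I}$. The inequality $u_P\leqslant1$ defines the face $\conv(v_i/b_i)_{i\notin P}$ of $K$, and the cone over this face is $\pi(\sigma_P)$. These cones have full dimension and cover the space, so they account for all the facets of $K$, and $\pi(\Delta)$ is polytopal.

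Conversely, let $\pi(\Delta)$ come from a polytope $K$, and put $h(v)=\min\{t\geqslant0\mid v\in tK\}$. Let $u_P$ be the linear form equal to $1$ on the facet which generates $\pi(\sigma_P)$. Then $u_P\leqslant h$, with equality exactly on $\pi(\sigma_P)$. If $e_i\in|\Delta|$, take $b_i=h(v_i)$: by $a)$ we have $v_i\neq0$, and $v_i\in\pi(\sigma_P)$ if and only if $i\notin P$. If $e_i\notin|\Delta|$, then $i$ belongs to every $P$, and we take $b_i=h(v_i)+1$. This gives \eqref{star}.
\end{proof}

\section{What does the manifold remember of its datum?}

Given an LVMB datum, let $U\subset\Pn$ be the set of points whose coordinates $z_i$, $i\in P$, are all non-zero for some $P\in\cE$. Let $Z\in\C^m$ act by $z_i\mapsto e^{\ell_i(Z)}z_i$. Bosio \cite{Bo} showed that this action on $U$ is free, proper and cocompact. The \textbf{LVMB manifold} of the datum is $X=U/\C^m$, a connected compact complex manifold of dimension $n-m$. Let $X^\circ\subset X$ be the dense open set where no coordinate vanishes.

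Following Battisti, we compare two data by conjugating tori. This uses two general facts. First, $\Aut(X)$ is a Lie group acting smoothly on $X$, whose Lie algebra is that of the holomorphic vector fields \cite{BM}. Secondly, in a connected Lie group any two maximal compact tori are conjugate \cite{Ho}.

For $w\in\C^n$, let $g_w\in\Aut(X)$ be induced by $z_i\mapsto e^{-w_i}z_i$, where $w_0=0$. Let $\xi_w$ be the vector field with flow $(g_{tw})_{t\in\R}$. The map $w\mapsto\xi_w$ is $\C$-linear, and evaluation at a point of $X^\circ$ shows that its kernel is
\[
H=\big\{\big((\ell_i-\ell_0)(Z)\big)_{1\leqslant i\leqslant n}\ \big|\ Z\in\C^m\big\}.
\]
Taking real parts maps $H$ onto $E$, and it does so bijectively because $\dim E=2m$. So $H\cap\ii\R^n=0$, and $T=\{g_w\mid w\in\ii\R^n\}$ is a compact torus of dimension $n$. Let $\ft$ be its Lie algebra. The map $v\mapsto\xi_v$ is an isomorphism from $\R^n$ to $\ii\ft$, and $\xi_v\in\ft$ if and only if $v\in\Re H=E$. We obtain an isomorphism
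\begin{equation}\label{intrinsic}
\R^n/E\ \cong\ \ii\ft\,\big/\,(\ft\cap\ii\ft).
\end{equation}

The next lemma is Ishida's dimension count \cite[section 2]{Is}.

\begin{Lem}\label{maximal}
The torus $T$ is a maximal compact torus of $\Aut(X)$.
\end{Lem}

\begin{proof}
Let $T'\supset T$ be a compact torus. Take $P\in\cE$ and a point $p\in X$ whose coordinates outside $P$ vanish. Its stabilizer in $T'$ has dimension $s\geqslant n-2m$, since it contains $g_{\sqrt{-1}v}$ for all $v$ in the span of $\sigma_P$. Choose a $T'$-invariant Riemannian metric. An isometry of $X$ fixing $p$ is determined by its differential at $p$, and the stabilizer fixes the orbit $T'p$ pointwise. So it acts faithfully on the normal space to this orbit at $p$. This gives $2s\leqslant2(n-m)-(\dim T'-s)$, whence $\dim T'\leqslant n$ and $T'=T$.
\end{proof}

The fan of a toric variety can be read from limits of one-parameter subgroups \cite[section 2.3]{Fu}. Floors allow us to do the same in the Hausdorff space $X/T$. This replaces the lifting of a biholomorphism to $U$ in \cite{Ba}, and the classification theorem of \cite{Is}.

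\begin{Lem}\label{limit}
Fix $p\in X^\circ$. For every $v\in\R^n$, the image of $g_{tv}(p)$ in $X/T$ has a limit as $t\to+\infty$. Two vectors give the same limit if and only if their images under $\pi$ lie in the relative interior of the same cone of $\pi(\Delta)$.
\end{Lem}

\begin{proof}
Write $v=[x]$, let $f$ be the floor of $x$, and let $S$ be the zero set of $y=x-f\geqslant0$. Then $S$ contains a member of $\cE$, and $\pi(v)=\pi[y]$ lies in the relative interior of $\pi(\sigma_S)$. As $[f]\in E$, we have $g_{t[f]}\in T$, so we may replace $v$ by $[y]$. Now $g_{t[y]}$ multiplies each $z_i$ by $e^{-ty_i}$. The limit therefore exists, and is obtained by setting to zero the coordinates outside $S$ in a fixed representative of $p$. Different sets $S$ give different limits, because $\C^m$ and $T$ preserve the set of vanishing coordinates.
\end{proof}

\begin{The}\label{bihol}
Two LVMB data with biholomorphic manifolds have the same $n$, the same $m$ and linearly isomorphic fans $\pi(\Delta)$. In particular, if one of them is an LVM datum, so is the other.
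\end{The}

\begin{proof}
Identify both manifolds with $X$. By lemma~\ref{maximal}, the two tori are conjugate in the identity component of $\Aut(X)$. After changing one identification, we may assume that they are the same torus $T$. Then $n=\dim T$ and $m=n-\dim_\C X$ agree for the two data. By \eqref{intrinsic}, both projected fans lie in $\ii\ft/(\ft\cap\ii\ft)$. Apply lemma~\ref{limit} at a point $p$ common to the two dense open sets $X^\circ$. It shows that the two fans cut this space into the same relatively open cones, so they are equal. The last assertion follows from theorem~\ref{poly}.
\end{proof}

\end{document}
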